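\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage{enumitem}

\newcommand{\kk}{\mathbf{k}}
\newcommand{\KK}{\mathbf{K}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\abs}[1]{\left|#1\right|}
\newcommand{\Nm}[1]{\left\|#1\right\|}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]

\title[On Richard's ultrametric theorem]{A short proof of Richard's theorem on
representations of reductive groups over an ultrametric field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Preliminary Notes}

This text gives a new proof of the main theorem of~\cite{Ric17}. The proof
holds in every characteristic. It also shows that the reductivity hypothesis on
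the subgroup, and two of the three hypotheses on the representation, can be
dropped.

\subsection*{\emph{Leitfaden}}
The theorem says that, once the centralizer of a subgroup~$H$ has been factored
out, no element of the ambient group can strongly contract a whole piece of
$H$-orbit in a linear representation. In homogeneous dynamics, such statements
prevent translated measures from escaping to infinity.

Over the real numbers the result is due to Eskin, Mozes and Shah for
tori~\cite[Proposition~4.4]{EMS97}, and to Richard and Shah for reductive
subgroups~\cite{RS18}. The ultrametric version is
Richard's~\cite[Th\'eor\`eme~1.1]{Ric17}; see~\cite{RYZ18} for applications.
Shapira and Zheng later treated tori over~$\mathbf{Q}_p$ by means of the Iwasawa
decomposition~\cite[\S3]{SZ21}. For the general ultrametric statement we know of
no earlier proof other than Richard's.

\subsection*{Perspective}
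Richard first replaces the quantity to be estimated by matrix coefficients of a
Reynolds projection. He shows that these define convex functions on the
Bruhat--Tits building, using its embedding in the Berkovich space of the
group~\cite{RTW10}. He then appeals to Richardson's theorem on closed
orbits~\cite{Rn88} to make the centralizer act cocompactly on a fixed locus.

The proof below uses neither analytic geometry nor geometric invariant theory.
The only building that occurs is that of a split group, and the estimate itself
is the single chain of inequalities~\eqref{chain}.

\section*{Introduction}

We keep from~\cite{Ric17} the idea of locating a fixed point in the convex hull
of an orbit of a compact open subgroup of~$H$, and the resulting shape of the
set~$Y$. The two main ingredients are replaced.

For convexity, we attach to each point~$x$ of the building a norm~$\Nm{-}_x$ on
the representation, by an explicit formula which makes $\log\Nm{v}_x$ convex
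in~$x$ (Proposition~\ref{convexity}). The vector~$v$ can then be estimated
directly. Such norms are well known: they go back to Goldman and
Iwahori~\cite{GI63}, and more complete results are found
in~\cite{Lan00}, \cite[\S6.4]{Cor14} and~\cite{Zie22}. We need only the split
case, which we verify by hand, because the Galois group of a splitting field can
be added to the compact group whose fixed points we take.

For cocompactness, we consider a Dirichlet domain of the centralizer. A ray in
this domain determines a parabolic subgroup containing~$H$. Averaging produces an
element of the centralizer which moves the base point towards the end of the ray,
and this is impossible in a Dirichlet domain (Propositions~\ref{averaging}
to~\ref{bounded}). The passage to a limiting ray is a standard argument in
nonpositive curvature; the closest work is Parreau's geometric study of complete
reducibility~\cite{Par11}. Averaging step by step along a unipotent radical is
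the classical way of proving conjugacy theorems for Levi subgroups, such as
Mostow's~\cite{Mos56}. To make it work over an imperfect field, we take the
weights of the average in a subfield.

\section{Hypotheses and Statement}

Let $(\kk,\abs{-})$ be an ultrametric local field. Algebraic groups are
understood as in~\cite{Bor91}: they are affine and geometrically
reduced.\footnote{This is how we read ``r\'eduit'' in~\cite{Ric17}. It is the
setting of Richardson's notion of strong reductivity, and it is implied by the
Zariski density of compact open subgroups, on which~\cite{Ric17} relies.}
Let~$G$ be a connected semisimple $\kk$-group, $H$ a connected closed
$\kk$-subgroup, and~$Z(\kk)$ the group of elements of~$G(\kk)$ which
centralize~$H$. By the implicit function theorem, every open subgroup of~$H(\kk)$
is Zariski dense in~$H$ (see~\cite[I.2.5.3]{Mar91}). Norms are always homogeneous
with respect to~$\abs{-}$, so that any two norms on a finite dimensional space
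are equivalent.

Given a finite dimensional representation $\rho:G\to\GL(V)$ over~$\kk$, we put
$E=\End(V)$ and $\Ad_\rho(g)(e)=\rho(g)e\rho(g)^{-1}$. We write $C_H(\Ad_\rho)$
for the space of functions on~$H$ spanned by the matrix coefficients
of~$\Ad_\rho$. Equivalently, it is spanned by the functions
\begin{equation}\label{coeff}
h\longmapsto \ell_1\bigl(\rho(h)\bigr)\,\ell_2\bigl(\rho(h)^{-1}\bigr),
\qquad \ell_1,\ell_2\in E^\vee .
\end{equation}
It is an $H$-module under translations (on the left or on the right, as one
prefers). We consider a condition on a subset~$\Omega$ of~$H(\kk)$ and a
condition on~$\rho$.
\begin{gather}
\text{The only element of $C_H(\Ad_\rho)$ vanishing on $\Omega$ is $0$.}
\tag{$\ast$}\label{star}\\
\text{The fixed submodule of $C_H(\Ad_\rho)$ has an $H$-stable complement.}
\tag{$\ast\ast$}\label{starstar}
\end{gather}

\begin{theorem}\label{main}
There is a subset~$Y$ of~$G(\kk)$, closed in the ultrametric topology, with the
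following properties.
\begin{enumerate}[label=\textup{\arabic*.}]
\item One has $G(\kk)=Y\cdot Z(\kk)$.
\item For every finite dimensional representation $\rho:G\to\GL(V)$ over~$\kk$
satisfying~\eqref{starstar}, every nonempty subset~$\Omega$ of~$H(\kk)$
satisfying~\eqref{star}, and every norm~$\Nm{-}$ on~$V$, there is a
constant~$c>0$ such that
\begin{equation}\label{ineq}
\forall y\in Y,\ \forall v\in V,\qquad
\sup_{\omega\in\Omega}\Nm{\rho(y\omega)v}\geq\Nm{v}/c .
\end{equation}
\end{enumerate}
\end{theorem}

\subsubsection*{Remark}
Th\'eor\`eme~1.1 of~\cite{Ric17} has the same conclusion under more hypotheses:
$H$ is strongly reductive in~$G$, the complement in~\eqref{starstar} is unique,
and the $H$-module~$E$ satisfies two conditions of the same kind. Strong
reductivity amounts to complete reducibility over an algebraic
closure~\cite{BMR05}, which for imperfect fields can differ from complete
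reducibility over the ground field~\cite{BLU20}. Theorem~\ref{main} assumes
neither, so it contains Richard's statement under both readings.

\medskip
The case $V=0$ is trivial and \emph{we exclude it from now on}. Then
$C_H(\Ad_\rho)$ contains the constants, and they form its fixed submodule. We
often write $gv$ for~$\rho(g)v$.

Section~\ref{notation} defines~$Y$ and proves the first conclusion.
Section~\ref{propositions} contains the auxiliary statements, from which
Section~\ref{proof} deduces the second. The standard facts that we quote on
buildings and parabolic subgroups are stated in the appendix.

\section{Notation}\label{notation}

Let~$\KK$ be a finite Galois extension of~$\kk$ which splits~$G$, with Galois
group~$\Gamma$. Let~$(X,d)$ be the building of~$G$ over~$\KK$. We use the
notation and the properties \ref{Bmetric}--\ref{Bproduct} of
Appendix~\ref{buildings}. The closed convex hull of a subset~$S$ of~$X$ is
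denoted by~$\langle S\rangle$.

By~\ref{Bfixed} and~\ref{BGalois} we can choose a point~$o$ of~$X$ fixed
by~$\Gamma$. Its stabilizer~$H_o$ in~$H(\kk)$ is compact and open, hence Zariski
dense in~$H$. Let~$F$ be the set of points fixed by both~$H_o$ and~$\Gamma$. It
is closed and convex, and contains~$o$. It is stable under~$Z(\kk)$, whose action
commutes with those of~$H_o$ and~$\Gamma$.

\subsubsection*{Definition}
We put
\begin{align*}
D&=\bigl\{p\in F \bigm| d(p,o)\leq d(p,zo)\text{ for all }z\in Z(\kk)\bigr\},\\
Y&=\bigl\{y\in G(\kk)\bigm| \langle H_o\,y^{-1}o\rangle\text{ meets }D\bigr\}.
\end{align*}
No representation enters this definition.

\begin{proposition}\label{decomposition}
The set~$Y$ is closed, and $G(\kk)=Y\cdot Z(\kk)$.
\end{proposition}

\begin{proof}
The set~$Y$ is invariant under left multiplication by the stabilizer of~$o$
in~$G(\kk)$, an open subgroup. So it is closed.

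Let $g\in G(\kk)$. The set $H_og^{-1}o$ is bounded, stable under~$H_o$, and fixed
pointwise by~$\Gamma$. By~\ref{Bfixed}, its closed convex hull contains a
point~$p$ of~$F$. By~\ref{Bproper}, some $z\in Z(\kk)$ minimizes $d(zp,o)$, and
then $zp\in D$. Since $zp$ lies in
$z\langle H_og^{-1}o\rangle=\langle H_o\,zg^{-1}o\rangle$, we have
$gz^{-1}\in Y$.
\end{proof}

We now fix~$\rho$ and~$\Omega$ as in Theorem~\ref{main}. Let~$G''$ be the product
of the almost simple factors of~$G_\KK$ on which~$\rho$ is trivial, and~$G'$ the
product of the others. Both are stable under~$\Gamma$, hence defined over~$\kk$,
and the kernel of~$\rho$ in~$G'(\kk)$ is finite. Following~\ref{Bproduct} we
write $X=X'\times X''$ and $x=(x',x'')$.

As all norms on~$V$ are equivalent, the second conclusion of Theorem~\ref{main}
follows from the next statement.

\begin{proposition}\label{effective}
Inequality~\eqref{ineq} holds for the norm~$\Nm{-}_o$ of
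Proposition~\ref{convexity}, with $c=c_1c_2$, where~$c_1$ and~$c_2$ are given by
Propositions~\ref{span} and~\ref{bounded}.
\end{proposition}

\section{Propositions}\label{propositions}

Condition~\eqref{star} enters only through Proposition~\ref{span}, and
condition~\eqref{starstar} only through Proposition~\ref{averaging}.

\begin{proposition}\label{span}
There is a constant $c_1>0$ such that, for every norm on~$V$ and all
$g\in G(\kk)$, $h\in H_o$ and $v\in V$,
\[
\Nm{ghv}\leq c_1\sup_{\omega\in\Omega}\Nm{g\omega v}.
\]
\end{proposition}

\begin{proof}
Suppose that $\ell_1\in E^\vee$ vanishes on~$\rho(\Omega)$. By~\eqref{star}, the
function~\eqref{coeff} is zero for every~$\ell_2$, so~$\ell_1$ vanishes
on~$\rho(H(\kk))$. Therefore~$\rho(H(\kk))$ lies in the linear span
of~$\rho(\Omega)$. Choose a basis $\rho(\omega_1),\dots,\rho(\omega_m)$ of this
span, with $\omega_j\in\Omega$, and write
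$\rho(h)=\sum_j a_j(h)\rho(\omega_j)$. Take for~$c_1$ the maximum of
$\sum_j\abs{a_j(h)}$ on the compact group~$H_o$.
\end{proof}

\begin{proposition}[Convexity]\label{convexity}
There are norms $\Nm{-}_x$ on $V_\KK=V\otimes_\kk\KK$, indexed by $x\in X$, and a
constant~$L\geq0$ such that, for every nonzero $v\in V_\KK$,
\begin{enumerate}[label=\textup{(\alph*)}]
\item\label{equiv} $\Nm{gv}_{gx}=\Nm{v}_x$ for all $g\in G(\KK)$ and $x\in X$;
\item\label{cvx} the function $x\mapsto\log\Nm{v}_x$ is convex on every segment;
\item\label{lip} $\Nm{v}_x\leq e^{L\,d(x',p')}\Nm{v}_p$ for all $x,p\in X$.
\end{enumerate}
\end{proposition}

\begin{proof}
The representation~$V_\KK$ contains an $\OO$-lattice~$\Lambda$ stable under the
group scheme~$\mathcal{G}$, and such a lattice is the direct sum of its weight
spaces~$\Lambda_\chi$ (\cite[I.10.4 and I.2.11]{Jan03}). Let $\Nm{-}_\Lambda$ be
the maximum norm in a basis of~$\Lambda$. For~$x$ in the apartment~$A$, and~$v$
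with weight components~$v_\chi$, put
\begin{equation}\label{norm}
\Nm{v}_x=\max_\chi\ e^{-\chi(x)}\Nm{v_\chi}_\Lambda .
\end{equation}

We have $\Nm{nv}_{nx}=\Nm{v}_x$ for $n\in N=T(\KK)N_0$. Indeed $t\in T(\KK)$
multiplies both $\Nm{v_\chi}_\Lambda$ and $e^{\chi(x)}$ by~$\abs{\chi(t)}$,
while~$N_0$ preserves~$\Lambda$ and acts on the weights and on~$A$ through the
Weyl group.

Next, $\rho(u_\alpha(b))=\sum_{j\geq0}b^j\delta_j$ with
$\delta_j\in\End_\OO(\Lambda)$, and the relation
$tu_\alpha(b)t^{-1}=u_\alpha(\alpha(t)b)$ gives
$\delta_j\Lambda_\chi\subseteq\Lambda_{\chi+j\alpha}$. If
$\abs{b}\leq e^{\alpha(x)}$, it follows that
\[
\Nm{b^j\delta_jv}_x\leq\bigl(\abs{b}e^{-\alpha(x)}\bigr)^j\Nm{v}_x\leq\Nm{v}_x .
\]
In that case neither $u_\alpha(b)$ nor its inverse $u_\alpha(-b)$ increases the
ultrametric norm~$\Nm{-}_x$, so both preserve it.

Thus $(g,x)\mapsto\Nm{g^{-1}v}_x$ respects the relations~\eqref{relations}
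which define~$X$. Setting $\Nm{v}_{gx}=\Nm{g^{-1}v}_x$, we obtain norms
satisfying~\ref{equiv}. By~\ref{equiv} and~\ref{Bapartment}, it suffices to
check~\ref{cvx} and~\ref{lip} in~$A$. There, by~\eqref{norm}, $\log\Nm{v}_x$ is a
maximum of affine functions with linear parts~$-\chi$. This gives~\ref{cvx}. The
weights~$\chi$ vanish on~$A''$, because~$\rho$ is trivial on~$G''$. This
gives~\ref{lip}, with~$L$ the largest Euclidean norm of a weight.
\end{proof}

\begin{proposition}[Averaging]\label{averaging}
Let~$\kk_0$ be an infinite subfield of~$\kk$ over which~$\kk$ is algebraic. There
is a finite sum
\[
\pi=\sum_j a_j\Ad_\rho(h_j),\qquad h_j\in H(\kk),\quad a_j\in\kk_0,\quad
\sum_j a_j=1,
\]
such that every element of~$\pi(E)$ is fixed by~$H(\kk)$.
\end{proposition}

\begin{proof}
By~\eqref{starstar}, there is a linear form on $C_H(\Ad_\rho)$ which sends~$1$
to~$1$ and is invariant under translations on one side. By~\eqref{coeff} the
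space $C_H(\Ad_\rho)$ is stable under $h\mapsto h^{-1}$, so there is such a form
for each side. Since~$H(\kk)$ is Zariski dense, both forms are linear
combinations of evaluations at points of~$H(\kk)$. Applying them to the
coefficients of~$\Ad_\rho$, we get two combinations~$\pi$ and~$\tilde\pi$ of
operators~$\Ad_\rho(h)$, each with coefficients in~$\kk$ of sum~$1$, such that
\[
\Ad_\rho(h)\,\pi=\pi,\qquad \tilde\pi\,\Ad_\rho(h)=\tilde\pi
\qquad\text{for all } h\in H(\kk).
\]
Then $\pi=\tilde\pi\pi=\tilde\pi$. So~$\pi$ is a projector which commutes
with~$H(\kk)$ and whose image is fixed by~$H(\kk)$. It remains to rewrite it with
coefficients in~$\kk_0$.

Write $\pi=\sum_j\beta_j\Ad_\rho(g_j)$, with $g_j\in H(\kk)$, $\beta_j\in\kk$ and
$\sum_j\beta_j=1$. Every operator
\[
B=\sum_j t_j\bigl(1-\Ad_\rho(g_j)\bigr),\qquad t_j\in\kk,
\]
vanishes on~$\pi(E)$ and preserves~$\ker\pi$. Its determinant on~$\ker\pi$ is a
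polynomial in the~$t_j$, equal to~$1$ at $t_j=\beta_j$. As~$\kk_0$ is infinite, we
can choose the~$t_j$ in~$\kk_0$ so that~$B$ is invertible on~$\ker\pi$. As~$\kk$
is algebraic over~$\kk_0$, the restriction of~$B$ to~$\ker\pi$ is annihilated by
a nonzero polynomial~$f$ over~$\kk_0$, and by invertibility we may assume
$f(0)=1$. Then $\pi=f(B)$. Expanding~$f(B)$ gives coefficients in~$\kk_0$, whose
sum is $f(0)=1$.
\end{proof}

The groups $P(\mu)$ and $U(\mu)$ in the next statement are those of
Appendix~\ref{parabolics}.

\begin{proposition}\label{centralizer}
Let~$\mu$ be a $\kk$-cocharacter of~$G'$ such that $H\subseteq P(\mu)$, and let
$t\in\kk^\times$. Then the coset $U(\mu)(\kk)\,\mu(t)$ contains an element of
$Z(\kk)\cap G'(\kk)$.
\end{proposition}

\begin{proof}
Write $P=P(\mu)$ and $U=U(\mu)$; we have $U\subseteq G'$. Let~$E_i$ be the sum of
the weight spaces of $\Ad_\rho\circ\mu$ of weight at least~$i$. Then
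\[
E_iE_j\subseteq E_{i+j},\qquad \rho(P(\kk))\subseteq E_0,\qquad
\rho(U(\kk))\subseteq 1+E_1 .
\]
In particular~$H(\kk)$ acts by conjugation on each~$E/E_i$. It also preserves the
set $\Sigma=\rho\bigl(U(\kk)\mu(t)\bigr)$, because~$\mu(t)$ is central in~$P/U$.
We claim that, for each $i\geq1$, some $s\in\Sigma$ is fixed by~$H(\kk)$
modulo~$E_i$.

For $i=1$ this is clear, as all elements of~$\Sigma$ are congruent modulo~$E_1$.
Suppose that $s\in\Sigma$ is fixed modulo~$E_i$. Let~$W$ be the image of the
group homomorphism
\[
\rho(U(\kk))\cap(1+E_i)\longrightarrow E_i/E_{i+1},\qquad 1+w\longmapsto w .
\]
For $a\in\kk^\times$, conjugation by~$\mu(a)$ preserves~$W$ and acts on it as
multiplication by~$a^i$. So~$W$ is a module over the subring~$\kk_0$ of~$\kk$
generated by the $i$-th powers. This subring is a field, since
$a^{-1}=a^{i-1}(a^{-1})^i$. It is infinite, and~$\kk$ is algebraic over it.
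Let~$\pi$ be given by Proposition~\ref{averaging} for~$\kk_0$.

Since $\Sigma=\rho(U(\kk))s$ and $s^{\pm1}\in E_0$, the image of
$\Sigma\cap(s+E_i)$ in $E/E_{i+1}$ is $s+Ws$, an affine subspace over~$\kk_0$.
By the choice of~$s$, it contains the class of $\Ad_\rho(h)(s)$ for every
$h\in H(\kk)$. It therefore contains the class of their affine
combination~$\pi(s)$. An element of~$\Sigma$ congruent to~$\pi(s)$ is fixed
modulo~$E_{i+1}$, which proves the claim.

For large~$i$ we have $E_i=0$. Hence there is $z\in U(\kk)\mu(t)$ such
that~$\rho(z)$ commutes with~$\rho(H(\kk))$. The morphism
$h\mapsto hzh^{-1}z^{-1}$ sends the dense subset~$H(\kk)$ of~$H$ into the finite
set $G'(\kk)\cap\ker\rho$. As~$H$ is connected, it is constant, and
$z\in Z(\kk)$.
\end{proof}

\begin{proposition}[Boundedness]\label{bounded}
The projection of~$D$ to~$X'$ is bounded. Consequently there is a constant
$c_2>0$ such that $\Nm{v}_o\leq c_2\Nm{v}_p$ for all $p\in D$ and $v\in V$.
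\end{proposition}

\begin{proof}
The second assertion follows from the first and
Proposition~\ref{convexity}\ref{lip}. By~\ref{Bproduct}, if $p\in D$ then
$(p',o'')$ belongs to the closed set
\[
D'=\bigl\{q\in F\cap(X'\times\{o''\})\bigm|
d(q,o)\leq d(q,zo)\text{ for all }z\in Z(\kk)\cap G'(\kk)\bigr\}.
\]
Suppose that~$D'$ is unbounded.

\emph{A ray in~$D'$.}
If $q\in D'$, then $[o,q]\subseteq D'$. Indeed $F\cap(X'\times\{o''\})$ is
convex, and for $x\in[o,q]$ and~$z$ as above,
\[
d(x,zo)\geq d(q,zo)-d(q,x)\geq d(q,o)-d(q,x)=d(x,o).
\]
The set~$D'$ does not depend on the choice of~$T$ and~$A$, which we are free to
replace by conjugates under~$G(\KK)$. So assume $o\in A$. By~\ref{Bapartment},
$D'$ contains points $g_n(o+\tau_n\xi_n)$, where $g_n\in G(\KK)$ fixes~$o$, where
$\xi_n$ is a unit vector of~$A'$, and where $\tau_n\to+\infty$. By compactness we
may assume $g_n\to g$ and $\xi_n\to\xi$. Then $g(o+\tau\xi)\in D'$ for all
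$\tau\geq0$. After conjugating~$T$ and~$A$ by~$g$, we find that~$D'$ contains a
ray
\[
r(\tau)=o+\tau\xi\qquad(\tau\geq0).
\]

\emph{Its parabolic subgroup.}
Let~$P$ be the parabolic subgroup of~$G_\KK$ generated by~$T$ and the root groups
with $\alpha(\xi)\geq0$. We recall why
\begin{equation}\label{stabilizer}
P(\KK)=\Bigl\{g\in G(\KK)\Bigm|
\sup_{\tau\geq0}d\bigl(gr(\tau),r(\tau)\bigr)<\infty\Bigr\}.
\end{equation}
The right side is a group. It contains~$T(\KK)$, and it contains $u_\alpha(b)$
when $\alpha(\xi)\geq0$, since this element fixes a ray of~$A$ with
direction~$\xi$. So it contains~$P(\KK)$. It contains $n\in N$ only if the linear
part of~$n$ fixes~$\xi$, and then $n\in P(\KK)$. The Bruhat decomposition
$G(\KK)=P(\KK)NP(\KK)$ gives equality.

Now~$\Gamma$ and~$H_o$ fix the ray pointwise. By~\eqref{stabilizer}, $P(\KK)$ is
stable under~$\Gamma$ and contains~$H_o$. By Zariski density, $P$ is defined
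over~$\kk$ and contains~$H$. It also contains~$G''$, since $\xi\in A'$.
Applying~\ref{Pcocharacter} to $P\cap G'$, we get $P=P(\mu)$ for a
$\kk$-cocharacter~$\mu$ of~$G'$. Put $U=U(\mu)$.

\emph{The contradiction.}
Choose $t\in\kk$ with $\abs{t}>1$, and let $z\in U(\kk)\mu(t)$ be the element of
$Z(\kk)\cap G'(\kk)$ given by Proposition~\ref{centralizer}. By~\ref{PLevi}, some
$U(\KK)$-conjugate~$\lambda$ of~$\mu$ is central in the Levi subgroup of~$P$
containing~$T$, hence is a cocharacter of~$T$. Thus $z=u\lambda(t)$ with
$u\in U(\KK)$.

The element~$\lambda(t)$ translates~$A$ by $\eta=(\log\abs{t})\lambda$. Since
$P(\lambda)=P$, the numbers $\alpha(\eta)$ and $\alpha(\xi)$ have the same sign
for every root~$\alpha$. Hence
$(\eta\mid\xi)=\sum_\alpha\alpha(\eta)\alpha(\xi)>0$. The element~$u$ is a
product of elements $u_\alpha(b)$ with $\alpha(\xi)>0$, so it fixes~$r(\tau)$ for
large~$\tau$. For~$\tau$ large enough we obtain
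\[
d\bigl(r(\tau),zo\bigr)^2=d\bigl(r(\tau),o+\eta\bigr)^2
=\tau^2-2\tau(\eta\mid\xi)+(\eta\mid\eta)<\tau^2=d\bigl(r(\tau),o\bigr)^2 .
\]
This contradicts $r(\tau)\in D'$.
\end{proof}

\section{Proof}\label{proof}

We prove Proposition~\ref{effective}, and with it Theorem~\ref{main}.

\begin{proof}
Let $y\in Y$ and $v\in V$, and choose~$p$ in $D\cap\langle H_o\,y^{-1}o\rangle$.
By Proposition~\ref{convexity}, the sublevel sets of $x\mapsto\Nm{v}_x$ are closed
and convex, so $\Nm{v}_p\leq\sup_{h\in H_o}\Nm{v}_{hy^{-1}o}$. Using in turn
Proposition~\ref{bounded}, this inequality,
Proposition~\ref{convexity}\ref{equiv} and Proposition~\ref{span}, we get
\begin{equation}\label{chain}
\frac{\Nm{v}_o}{c_2}\leq\Nm{v}_p
\leq\sup_{h\in H_o}\Nm{v}_{hy^{-1}o}
=\sup_{h\in H_o}\Nm{yh^{-1}v}_o
\leq c_1\sup_{\omega\in\Omega}\Nm{y\omega v}_o .
\end{equation}
This is~\eqref{ineq} with $c=c_1c_2$.
\end{proof}

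\subsubsection*{Remark}
Suppose that~$H$ is $G$-completely reducible over~$\kk$: each parabolic
$\kk$-subgroup containing~$H$ has a Levi $\kk$-subgroup containing~$H$. Then
Proposition~\ref{centralizer} is immediate. By~\ref{PLevi}, $H$ centralizes
$u\mu u^{-1}$ for some $u\in U(\mu)(\kk)$, and one takes $z=u\mu(t)u^{-1}$. In
this case Proposition~\ref{averaging} is not needed, and the same set~$Y$
satisfies~\eqref{ineq} for every representation, without~\eqref{starstar}. In
characteristic zero this applies to every reductive~$H$, by~\cite{Mos56}.

\appendix

\section{Euclidean Bruhat--Tits buildings}\label{buildings}

\subsection{Construction}
Extend~$\abs{-}$ to~$\KK$, and let~$\OO$ be the ring of integers of~$\KK$. The
split group~$G_\KK$ is the generic fibre of a Chevalley group
scheme~$\mathcal{G}$ over~$\OO$. Fix a split maximal torus~$T$ and root
homomorphisms $u_\alpha:\mathbf{G}_a\to\mathcal{G}$, all defined over~$\OO$.
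Let~$N$ be the normalizer of~$T$ in~$G(\KK)$ and $N_0=N\cap\mathcal{G}(\OO)$, so
that $N=T(\KK)N_0$.

Let~$A$ be the real vector space spanned by the cocharacters of~$T$. Characters
are viewed as linear forms on~$A$, and~$A$ carries the scalar product
$(\xi\mid\eta)=\sum_\alpha\alpha(\xi)\alpha(\eta)$, summed over all roots. The
group~$N$ acts on~$A$ by affine isometries: $N_0$ acts linearly through the Weyl
group, and $t\in T(\KK)$ acts by the translation for which
$\chi(tx)=\chi(x)+\log\abs{\chi(t)}$ for every character~$\chi$.

The building~$X$ is the quotient of $G(\KK)\times A$ by the equivalence relation
generated by
\begin{equation}\label{relations}
\begin{aligned}
(gn,x)&\sim(g,nx) &&\text{for } n\in N,\\
(gu_\alpha(b),x)&\sim(g,x) &&\text{for } b\in\KK,\ \abs{b}\leq e^{\alpha(x)}
\end{aligned}
\end{equation}
(\cite[7.4.1, 7.4.2]{BT72}). The group~$G(\KK)$ acts through the first factor,
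and $x\mapsto(1,x)$ embeds~$A$ in~$X$. Conjugating all these data by
$g\in G(\KK)$ gives a description of the same building, with~$gA$ in place
of~$A$.

\subsection{Properties}
We use the following facts; see~\cite[\S\S2.5, 3.2, 7.4]{BT72}
and~\cite[\S2]{Tit79}.
\begin{enumerate}[label=\textup{(B\arabic*)}]
\item\label{Bmetric} The Euclidean distance of~$A$ extends to a
$G(\KK)$-invariant distance~$d$, for which~$X$ is a complete CAT(0) space. In
particular two points are joined by a unique segment.
\item\label{Bapartment} Any two points lie in a common apartment~$gA$. If one of
them lies in~$A$, then~$g$ can be chosen to fix it.
\item\label{Bproper} The stabilizer of a point in~$G(\KK)$ is compact and open,
and an orbit of~$G(\KK)$ has finitely many points in each ball.
\item\label{Bfixed} A group of isometries which preserves a nonempty bounded
subset of~$X$ fixes a point of its closed convex hull.
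\item\label{BGalois} The group~$\Gamma$ acts on~$X$ by isometries, with
$\sigma(gx)=\sigma(g)\sigma(x)$ for $\sigma\in\Gamma$, $g\in G(\KK)$ and
$x\in X$.
\item\label{Bproduct} If~$G$ is the almost direct product of connected normal
$\kk$-subgroups~$G'$ and~$G''$, then~$X$ is the product $X'\times X''$ of their
buildings, compatibly with the orthogonal decomposition $A=A'\oplus A''$, and
$d(x,p)^2=d(x',p')^2+d(x'',p'')^2$. The groups~$G(\KK)$ and~$\Gamma$ act factor
by factor, and~$G'(\KK)$ acts trivially on~$X''$.
\end{enumerate}

\section{Parabolic subgroups}\label{parabolics}

For a cocharacter~$\mu$ of~$G$, let~$P(\mu)$ be the group of those~$g$ for which
$a\mapsto\mu(a)g\mu(a)^{-1}$ extends to a morphism at $a=0$, and~$U(\mu)$ the
subgroup for which the value at~$0$ is~$1$. Then~$P(\mu)$ is parabolic, its
unipotent radical is~$U(\mu)$, and the centralizer of~$\mu$ is a Levi subgroup.
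The following hold for a connected reductive group over any field.
\begin{enumerate}[label=\textup{(P\arabic*)}]
\item\label{Pcocharacter} A parabolic subgroup defined over the field is of the
form~$P(\mu)$, with~$\mu$ defined over the field (\cite[15.1.2]{Spr98}).
\item\label{PLevi} Two Levi subgroups of such a parabolic subgroup, both defined
over the field, are conjugate by a rational point of its unipotent radical
(\cite[20.5]{Bor91}).
\end{enumerate}

\end{document}
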